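\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ConvD}{\overset{d}{\rightarrow}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Exa}{Example}[section]

\begin{document}

\title{Necessary and Sufficient Conditions in Functional Limit Theorems for Toeplitz Quadratic Functionals of Continuous Time Gaussian Stationary Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider Toeplitz quadratic functionals of a continuous time Gaussian stationary process with spectral density $f$ and generating function $g\ge0$. The functional central limit theorem, with the standard normalization and variance, holds if and only if the product of the Poisson integrals of $f$ and $g$ converges to $fg$ in $L^2$. No separate tightness condition is needed. The same product gives two-sided variance bounds, a criterion for asymptotic normality under general normalizations, a Brownian limit in the critical case, and a necessary and sufficient condition for the functional non-central limit theorem.
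\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X(u)$, $u\in\R$, be a real, measurable, stationary Gaussian process with mean zero and spectral density $f$. Write $\widehat\phi(x)=\int_\R e^{ixu}\phi(u)\,du$, so that $r=\widehat f$ is the covariance function. An even integrable \emph{generating function} $g$, with kernel $a=\widehat g$, defines the process
\begin{equation}\label{eq:Q}
Q_T(t)=\int_0^{Tt}\!\!\int_0^{Tt}a(u-v)X(u)X(v)\,du\,dv,\qquad t\in[0,1].
\end{equation}
We put $\bar Q_T(t)=Q_T(t)-\E[Q_T(t)]$ and $V(T)=\Var[Q_T(1)]$, and study two questions about the limit $T\to\infty$.
\begin{itemize}
\item[(a)] For exactly which pairs $(f,g)$ does $T^{-1/2}\bar Q_T$ converge weakly to a Brownian motion with the standard variance $\sigma^2=16\pi^3\int f^2g^2$?
\item[(b)] For the other pairs, how large is $V(T)$, and what decides whether the limit is Gaussian?
\end{itemize}

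Sufficient conditions for the central limit theorem (CLT) for $Q_T(1)$, or for its discrete time version, have a long history. After the work of Grenander and Szeg\H{o} \cite{GrSz} and Ibragimov \cite{I}, they were given in terms of $L^p$ norms by Avram \cite{A} and Ginovyan \cite{G}, in terms of power singularities by Fox and Taqqu \cite{FT}, and in the time domain by Giraitis and Taqqu \cite{GT1}. Giraitis and Surgailis \cite{GSu} showed that it is enough for the normalized variance to converge to its standard value. Ginovyan and Sahakyan extended this to continuous time \cite{GS2}. They also showed that the natural explicit condition $0<\int f^2g^2<\infty$ is not enough \cite{GS1}. The survey \cite{GiT} lists the known conditions and points out that the most general one, the variance (or trace) condition, is implicit. More recently, Ben Hariz, Bui and Esstafa \cite{BBE} obtained rates of convergence for regularly varying $f$ and $g$.

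The closest work on the process \eqref{eq:Q} is that of Bai, Ginovyan and Taqqu \cite{BGT}. They proved convergence of the finite-dimensional distributions under the variance condition and $fg\in L^1\cap L^2$. For convergence in $C[0,1]$ they required, following Giraitis and Taqqu \cite{GT2}, that
\begin{equation}\label{eq:old}
r\in L^p(\R),\quad a\in L^q(\R),\qquad p,q\ge1,\quad 1/p+1/q\ge 3/2 .
\end{equation}
This forces $f,g\in L^2$, and so excludes $f(x)\sim|x|^{-\alpha}$ with $\alpha\ge1/2$, whatever $g$ is. They also proved a functional non-central limit theorem, with the limit found by Terrin and Taqqu \cite{TT} in discrete time, under a global Potter bound on $f$ and $g$.

We answer (a) completely for $g\ge0$, and we answer (b) when the variance has the order of a regularly varying function of positive index. The answers are expressed through
\begin{equation}\label{eq:h}
h_T=(p_T*f)\,(p_T*g),\qquad p_T(x)=\frac{T}{\pi(1+T^2x^2)},
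\end{equation}
the product of the Poisson integrals of $f$ and $g$ at height $1/T$. In particular, the condition $fg\in L^2$ becomes necessary and sufficient in (a) once it is strengthened to ``$h_T\to fg$ in $L^2$''.

Section \ref{sec:main} states the results. Section \ref{sec:prelim} contains the operator estimates and other lemmas, and Section \ref{sec:proofs} contains the proofs of the theorems. We write $c$ and $C$ for positive constants that may differ between occurrences, and $u\asymp v$ for $cv\le u\le Cv$.

\section{The Main Results}\label{sec:main}

Unless stated otherwise, $f$ and $g$ are even, nonnegative, integrable, and not zero almost everywhere. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and $B$ for a standard Brownian motion. The symbol $\Rightarrow$ denotes weak convergence as $T\to\infty$, either in $C[0,1]$ or in the H\"older space $C^\gamma[0,1]$, $\gamma>0$. With $h_T$ as in \eqref{eq:h}, put
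\begin{equation}\label{eq:N}
N(T)=T\|h_T\|_2^2,\qquad \omega(T)=\int_0^TN(s)^{1/4}\,\frac{ds}{s}.
\end{equation}
Both are finite, since $N(s)\le\pi^{-3}\|f\|_1^2\|g\|_1^2\,s^4$. The first result needs no further assumption on $f$ and $g$.

\begin{Thm}\label{Thm:var}
There are absolute constants $c$ and $C$ such that for all $T>0$,
\begin{equation}\label{eq:var}
c\,N(T)\le\sup_{0<t\le T}V(t)\le C\,\omega(T)^4 .
\end{equation}
If $b$ is regularly varying at infinity with index $\rho\in(0,4]$, then $V(T)=O(b(T))$ if and only if $N(T)=O(b(T))$.
\end{Thm}

We now turn to \emph{central limit theorems}. Let $\widetilde Q_T=T^{-1/2}\bar Q_T$. The next theorem is the main result.

\begin{Thm}\label{Thm:CLT}
Let $fg\in L^2(\R)$ and $\sigma^2=16\pi^3\int_\R f^2g^2$. Then $\liminf_{T\to\infty}V(T)/T\ge\sigma^2$, and the following are equivalent:
\begin{enumerate}[(i)]
\item $h_T\to fg$ in $L^2(\R)$;
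\item $V(T)/T\to\sigma^2$;
\item $\widetilde Q_T(1)\ConvD\sigma B(1)$;
\item $\widetilde Q_T\Rightarrow\sigma B$ in $C[0,1]$;
\item $\widetilde Q_T\Rightarrow\sigma B$ in $C^\gamma[0,1]$ for every $\gamma<1/4$.
\end{enumerate}
If $g$ takes both signs and (i) holds for the pair $(f,|g|)$, then (ii)--(v) hold for $(f,g)$.
\end{Thm}

\begin{Rem}
The implication (ii)$\Rightarrow$(iii) is the theorem of \cite{GSu,GS2}, here without the assumption $fg\in L^1$, and (iii)$\Rightarrow$(ii) is a general property of Wiener chaos. What is new is the explicit criterion (i), and the fact that (iv) and (v) cost nothing more than (iii). Thus the hypotheses of Theorem 2.1 of \cite{BGT} already give convergence in $C[0,1]$, and \eqref{eq:old} can be deleted from Theorem 2.3 of \cite{BGT}. For $g$ of variable sign we do not claim that (i) is necessary.
\end{Rem}

\begin{Rem}
Since $h_T\to fg$ almost everywhere, (i) is equivalent to $\limsup\|h_T\|_2\le\|fg\|_2$, and it holds if $\sup_{T\ge1}h_T\in L^2$. By the Hardy--Littlewood maximal theorem, this is the case when $f\in L^p$, $g\in L^q$ and $1/p+1/q\le1/2$. By the Hausdorff--Young inequality, this covers \eqref{eq:old}. In the time domain, (i) says that the Abel means $(re^{-|\cdot|/T})*(ae^{-|\cdot|/T})$ converge in $L^2$. In particular, $|r|*|a|\in L^2$ is sufficient; compare \cite{GT1}.
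\end{Rem}

A Brownian limit can also occur when $fg\notin L^2$. The following sufficient condition supplies its own normalization.

\begin{Thm}\label{Thm:slow}
Assume that
\begin{equation}\label{eq:S}
\|h_{2T}-h_T\|_2=o(\|h_T\|_2)\quad\text{as }T\to\infty .
\end{equation}
Then $(16\pi^3N(T))^{-1/2}\,\bar Q_T\Rightarrow B$ in $C^\gamma[0,1]$ for every $\gamma<1/4$.
\end{Thm}

\begin{Cor}\label{Cor:crit}
Let $f$ and $g$ be bounded outside every neighborhood of $0$. Suppose that near $0$ we have $f(x)=|x|^{-\alpha}L_1(x)$ and $g(x)=|x|^{-\beta}L_2(x)$, where $L_1,L_2$ are slowly varying at $0$, $\alpha,\beta<1$ and $\alpha+\beta=1/2$. Put $\ell(T)=\int_{|x|>1/T}f^2g^2$. Then
\[
(16\pi^3\,T\ell(T))^{-1/2}\,\bar Q_T\Rightarrow B\quad\text{in }C^\gamma[0,1]\text{ for every }\gamma<1/4 .
\]
\end{Cor}

\begin{Rem}
The critical case $\alpha+\beta=1/2$ is treated in \cite{GS1,GS2,BGT} under assumptions which make $\ell$ bounded. Corollary \ref{Cor:crit} has no such restriction. For example, if $L_1,L_2\to1$, the normalization is $(32\pi^3T\ln T)^{1/2}$. Logarithmic normalizations are known for other functionals at critical exponents \cite{BM,BT}. Sufficient conditions for one-dimensional CLTs with general normalizations, in discrete time, are given in \cite{BGK,GK}.
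\end{Rem}

The next result separates Gaussian from non-Gaussian behavior.

\begin{Thm}\label{Thm:gauss}
Assume that $V(T)\asymp b(T)$ for large $T$, where $b$ is regularly varying with index $\rho>0$. Then $N(T)\asymp V(T)$ for large $T$, and the processes $Y_T=V(T)^{-1/2}\bar Q_T$ are tight in $C^\gamma[0,1]$ for every $\gamma<\rho/4$. Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item $\|h_T\|_\infty=o\big(\sqrt T\,\|h_T\|_2\big)$;
\item $Y_T(1)\ConvD B(1)$;
\item every weak limit point of $Y_T$ as $T\to\infty$ is a Gaussian process.
\end{enumerate}
\end{Thm}

\begin{Exa}\label{Exa}
Let $u(x)=x^{-1/4}\one_{(0,1)}(x)$ and
\[
f(x)=u(|x|-1)+\one_{[-2,2]}(x),\qquad g(x)=u(1-|x|)+\one_{[-2,2]}(x).
\]
Then $0<\int f^2g^2<\infty$ and $V(T)\asymp T$ for large $T$, but $Y_T(1)$ is not asymptotically normal. So the CLT can fail even when $fg\in L^2$ and $V(T)/T$ itself stays away from $0$ and $\infty$. These claims are verified in Section \ref{sec:proofs}.
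\end{Exa}

We close with a \emph{non-central limit theorem}. Assume that, as $x\downarrow0$,
\begin{equation}\label{eq:RV}
\int_0^xf\sim\frac{x^{1-\alpha}L_1(x)}{1-\alpha},\qquad
\int_0^xg\sim\frac{x^{1-\beta}L_2(x)}{1-\beta},\qquad \alpha,\beta<1,\quad\alpha+\beta>\tfrac12,
\end{equation}
where $L_1,L_2$ are slowly varying at $0$. Put $d(T)=T^{\alpha+\beta}L_1(1/T)L_2(1/T)$ and $Z_T=\bar Q_T/d(T)$. Let $\Delta_t(x)=\int_0^te^{iux}du$. The limit process of \cite{TT,BGT} is the double Wiener--It\^o integral
\begin{equation}\label{eq:Z}
Z(t)=\int_{\R^2}''H_t(x_1,x_2)\,W(dx_1)W(dx_2),\quad
H_t(x_1,x_2)=|x_1x_2|^{-\alpha/2}\!\int_\R\Delta_t(x_1+u)\Delta_t(x_2-u)|u|^{-\beta}du,
\end{equation}
where $W$ is complex Gaussian white noise with Lebesgue control measure. Finally, let
\[
h^0_s=(p_s*|\cdot|^{-\alpha})(p_s*|\cdot|^{-\beta}),\qquad \kappa=\|h_1^0\|_2^2 .
\]
Here $\alpha,\beta>-1/2$ and $h^0_1(x)\le C(1+|x|)^{-\alpha-\beta}$, so $\kappa<\infty$.

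\begin{Thm}\label{Thm:NCLT}
Under \eqref{eq:RV}, the following are equivalent:
\begin{enumerate}[(i)]
\item $N(T)/d(T)^2\to\kappa$;
\item $V(T)/d(T)^2\to\E[Z(1)^2]$;
\item $Z_T(1)\ConvD Z(1)$;
\item $Z_T\Rightarrow Z$ in $C[0,1]$;
\item $Z_T\Rightarrow Z$ in $C^\gamma[0,1]$ for every $\gamma<(\alpha+\beta)/2$.
\end{enumerate}
\end{Thm}

\begin{Rem}
The proof shows that $h_T(x/T)/d(T)\to h_1^0(x)$ for every $x$, and by \eqref{eq:harnack} below the convergence is locally bounded. Hence (i) is equivalent to
\[
\lim_{R\to\infty}\limsup_{T\to\infty}\frac{T}{d(T)^2}\int_{|x|>R/T}h_T(x)^2\,dx=0 .
\]
The hypotheses of Theorem 2.4 of \cite{BGT} imply \eqref{eq:RV} and give $h_T(x/T)/d(T)\le C_\eps(1+|x|)^{-\alpha-\beta+\eps}$ for every $\eps>0$. That theorem is therefore a special case. Theorem \ref{Thm:NCLT} needs regular variation only of the integrals of $f$ and $g$, and it allows singularities away from the origin.
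\end{Rem}

The proofs use Schatten norms, as in \cite{A}, and the method of cumulants. Products of Poisson integrals are familiar from Sarason's problem on products of Toeplitz operators \cite{Sa}. There, Treil showed that boundedness of such a product is necessary for boundedness of the operator, and Nazarov showed that it is not sufficient; see \cite{Vi} for an account. The rank one identity in Lemma \ref{Lem:lower} is in the spirit of Treil's argument.

\section{Preliminaries}\label{sec:prelim}

We write $\|A\|$ for the operator norm on $L^2(\R)$ and $\|A\|_{S_p}$ for the Schatten norms, which satisfy the triangle and H\"older inequalities \cite{Si}. An integral operator and its kernel are denoted by the same letter. For a Hilbert--Schmidt operator $K$,
\begin{equation}\label{eq:S4}
\|K\|_{S_4}^4=\iint\Big|\int K(x,y)\overline{K(x',y)}\,dy\Big|^2dx\,dx'=\|K^*\|_{S_4}^4 .
\end{equation}
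Hence $|K|\le K'$ pointwise implies $\|K\|_{S_4}\le\|K'\|_{S_4}$. The Poisson kernel satisfies
\begin{equation}\label{eq:harnack}
p_{2T}*p_{2T}=p_T,\qquad p_T(x+z)\le e^{T|z|}p_T(x),\qquad \frac sT\le\frac{p_s}{p_T}\le\frac Ts\quad(s\le T).
\end{equation}
We also use two facts about a function $F$ that is regularly varying at $0$ with index $\varrho$ \cite[Section 1.5]{BiGT}. The convergence $F(zx)/F(x)\to z^\varrho$ is locally uniform in $z>0$. And for each $\eps>0$, Potter's bound $F(y)/F(x)\le2\max_\pm(y/x)^{\varrho\pm\eps}$ holds for all small enough $x,y>0$.

We may assume that $X(u)=\int e^{iux}\sqrt{f(x)}\,W(dx)$. For a self-adjoint Hilbert--Schmidt operator $G$ with $G(-x,-y)=\overline{G(x,y)}$, put $I(G)=\int''G(x_1,-x_2)W(dx_1)W(dx_2)$. The following properties of the second Wiener chaos are standard (\cite[Chapters 5, 6]{J}, \cite[Chapter 2]{NP}).
\begin{itemize}
\item[(F1)] For $m\ge2$, the $m$-th cumulant of $I(G)$ is $2^{m-1}(m-1)!\,\tr G^m$. The law of $I(G)$ is determined by its moments.
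\item[(F2)] For every $q\ge2$, $\E|I(G)|^q\le C_q(\E[I(G)^2])^{q/2}$. If a sequence $I(G_n)$ converges in distribution, then all its moments converge to those of the limit.
\end{itemize}

For real $\phi\in L^1(\R)$, let $\bar Q[\phi]$ be the centered version of $\iint a(u-v)\phi(u)\phi(v)X(u)X(v)\,du\,dv$. Define the Hilbert--Schmidt operators
\[
A(\phi)(x,y)=\sqrt{g(x)}\,\widehat\phi(x-y)\sqrt{f(y)},\qquad G(\phi)=A(\phi)^*A(\phi),\qquad A_t=A(\one_{[0,t]}).
\]
A translation of $\phi$ multiplies $A(\phi)$ on both sides by unitary operators. Therefore
\begin{equation}\label{eq:shift}
\|A_t-A_s\|_{S_4}=\|A_{t-s}\|_{S_4}\quad(s\le t),\qquad \|A_{\tau T}\|_{S_4}\le(1+\tau)\sup_{t\le T}\|A_t\|_{S_4}\quad(\tau>0).
\end{equation}

\begin{Lem}\label{Lem:chaos}
We have $\bar Q[\phi]=I(G(\phi))$ and $V(t)=2\|A_t\|_{S_4}^4$. With $y_{m+1}=y_1$,
\begin{equation}\label{eq:cyc}
\tr\prod_{j=1}^mG(\phi_j)=\int_{\R^{2m}}\prod_{j=1}^m\widehat\phi_j(y_j-x_j)\,\widehat\phi_j(x_j-y_{j+1})\,f(y_j)g(x_j)\,d\mathbf x\,d\mathbf y .
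\end{equation}
If $A$ and $A'$ are two operators of the above form, possibly built from different $f$, $g$ and $\phi$, then
\begin{equation}\label{eq:diff}
\big(\E|I(A^*A)-I(A'^*A')|^2\big)^{1/2}\le\sqrt2\,(\|A\|_{S_4}+\|A'\|_{S_4})\,\|A-A'\|_{S_4}.
\end{equation}
\end{Lem}

\begin{proof}
The centered product $X(u)X(v)-r(u-v)$ is the double integral of $e^{i(ux_1+vx_2)}\sqrt{f(x_1)f(x_2)}$. Integrating against $a(u-v)\phi(u)\phi(v)$, we see that $\bar Q[\phi]$ is the double integral of
\[
\sqrt{f(x_1)f(x_2)}\int\widehat\phi(x_1+x)\,\widehat\phi(x_2-x)\,g(x)\,dx=G(\phi)(x_1,-x_2).
\]
The variance formula follows from (F1), and \eqref{eq:cyc} from Fubini's theorem. For \eqref{eq:diff}, write $A^*A-A'^*A'=A^*(A-A')+(A-A')^*A'$ and use H\"older's inequality.
\end{proof}

The next two lemmas compare $A(\phi)$ with $h_T$ from above and from below.

\begin{Lem}\label{Lem:upper}
If $|\widehat\phi(x)|\le2\min(T,1/|x|)$ for all $x$, then $\|A(\phi)\|_{S_4}\le C\omega(T)$ with an absolute constant $C$. The same bound holds for the kernel $|A(\phi)(x,y)|$. In particular, $\|A_T\|_{S_4}\le C\omega(T)$.
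\end{Lem}

\begin{proof}
Let $K_s(x,y)=\sqrt{g(x)}\,s(1+s|x-y|)^{-4}\sqrt{f(y)}$. By \eqref{eq:S4}, with $z_5=z_1$,
\[
\|K_s\|_{S_4}^4=s^4\int_{\R^4}\prod_{j=1}^4(1+s|z_j-z_{j+1}|)^{-4}\,g(z_1)f(z_2)g(z_3)f(z_4)\,d\mathbf z .
\]
Let $D=\max_{j,k}|z_j-z_k|$. The cycle $z_1,\dots,z_4$ consists of two paths joining its extreme points, so the product is at most $(1+sD)^{-8}$. For $w\in[z_1,z_1+1/s]$ and each $j$ we have $p_s(z_j-w)\ge s/(2\pi(1+sD)^2)$. Hence
\[
s^4(1+sD)^{-8}\le(2\pi)^4\,s\int_\R\prod_{j=1}^4p_s(z_j-w)\,dw .
\]
Integrating in $\mathbf z$ gives $\|K_s\|_{S_4}^4\le(2\pi)^4N(s)$. Next, $\int_0^T(1+s|x|)^{-4}ds\ge\min(T,1/|x|)/16$. Therefore $|A(\phi)(x,y)|\le32\int_0^TK_s(x,y)\,ds/s$. The result follows from the comparison property after \eqref{eq:S4} and the triangle inequality.
\end{proof}

\begin{Lem}\label{Lem:lower}
With an absolute constant $C$,
\[
N(T)^{1/4}\le C\int_0^\infty e^{-2\tau}\|A_{\tau T}\|_{S_4}\,d\tau,\qquad
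\|h_T\|_\infty^{1/2}\le C\int_0^\infty e^{-2\tau}\|A_{\tau T}\|\,d\tau .
\]
\end{Lem}

\begin{proof}
Let $\phi(u)=e^{-2u/T}\one_{(0,\infty)}(u)$ and $\Gamma=A(\phi)$. Then $\Gamma=\int_0^\infty2e^{-2\tau}A_{\tau T}\,d\tau$ and $\widehat\phi(z)=(2/T-iz)^{-1}$. For $w\in\R$, let $M_w$ be the operator of multiplication by $m_w(x)=(1/T-i(x-w))^{-1}$. Since $1/m_w(x)+1/\overline{m_w(y)}=2/T-i(x-y)$, we have
\[
\big(m_w(x)+\overline{m_w(y)}\big)\,\widehat\phi(x-y)=m_w(x)\overline{m_w(y)} .
\]
Thus $M_w\Gamma+\Gamma M_w^*$ has the rank one kernel $\sqrt{g(x)}\,m_w(x)\overline{m_w(y)}\sqrt{f(y)}$. Because $|m_w(x)|^2=\pi Tp_T(x-w)$, its only nonzero singular value is $\pi Th_T(w)^{1/2}$. As $\|M_w\|=T$, we get $\pi h_T(w)^{1/2}\le2\|\Gamma\|$, which gives the second inequality. We also get
\begin{equation}\label{eq:rank1}
\pi^4T^4h_T(w)^2\le8\|M_w\Gamma\|_{S_4}^4+8\|M_w\Gamma^*\|_{S_4}^4 .
\end{equation}
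By \eqref{eq:S4}, the Cauchy--Schwarz inequality in $w$, and the identity $\int|m_w(x)|^4dw=\pi T^3/2$,
\[
\int\|M_w\Gamma\|_{S_4}^4\,dw=\iint|\Gamma\Gamma^*(x,x')|^2\int|m_w(x)|^2|m_w(x')|^2\,dw\,dx\,dx'\le\frac{\pi T^3}2\|\Gamma\|_{S_4}^4 .
\]
The same holds for $\Gamma^*$. Integrating \eqref{eq:rank1} in $w$ gives $\pi^3N(T)\le8\|\Gamma\|_{S_4}^4$, and the first inequality follows.
\end{proof}

These estimates also control the effect of removing a set of frequencies.

\begin{Lem}\label{Lem:trunc}
Let $J\subset\R$ be a symmetric Borel set. Mark with a prime the objects built from $f'=f\one_J$ and $g'=g\one_J$, and put $D(s)=s\|h_s-h_s'\|_2^2$. Then $D\le N$, $V'\le V$, and, with an absolute constant $C$,
\begin{align}
\|A_t-A_t'\|_{S_4}&\le C\int_0^tD(s)^{1/4}\,\frac{ds}s,\label{eq:tr1}\\
D(T)^{1/4}&\le C\int_0^\infty e^{-2\tau}\big(V(\tau T)-V'(\tau T)\big)^{1/4}\,d\tau .\label{eq:tr2}
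\end{align}
\end{Lem}

\begin{proof}
Let $f''=f-f'$ and $g''=g-g'$, and indicate the underlying pair in brackets. Then
\[
A_t-A_t'=A_t[f'',g]+A_t[f',g''],\qquad h_s-h_s'=h_s[f'',g]+h_s[f',g''] .
\]
The last two terms are nonnegative. So $D\le N$, and Lemma \ref{Lem:upper}, applied to the two pairs, gives \eqref{eq:tr1}. By \eqref{eq:S4}, $V(t)$ is the integral of $g(x)g(x')$ against a nonnegative function that does not involve $g$. Hence $V$ is superadditive in $g$, and in the same way it is superadditive in $f$. It follows that
\[
V[f'',g]+V[f',g'']\le V-V'.
\]
Lemma \ref{Lem:lower}, applied to the two pairs, now gives \eqref{eq:tr2}.
\end{proof}

We next deal with tightness. Call a positive function $b$ a \emph{gauge of index} $\rho\in(0,4]$ if $b(2T)/b(T)\to2^\rho$ and $b(\lambda T)\asymp b(T)$ uniformly for $\lambda\in[1,2]$ and large $T$. Regularly varying functions of index $\rho$ are gauges. By repeated doubling, for each $\theta\in(0,\rho/4)$ there are $C$ and $T_0$ such that
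\begin{equation}\label{eq:gauge}
b(s)\le C(s/T)^{4\theta}\,b(T),\qquad T_0\le s\le T .
\end{equation}
For $t,\eps\in(0,1]$, define the real Schwartz function $\phi_{t,\eps}$ by $\widehat\phi_{t,\eps}(x)=\Delta_t(x)e^{-\eps^2x^2}$. It takes values in $[0,1]$ and tends to $\one_{[0,t]}$ in $L^1$ as $\eps\to0$.

\begin{Lem}\label{Lem:tight}
Let $N(T)=O(b(T))$, where $b$ is a gauge of index $\rho$, and let $0<\theta<\rho/4$. There are $C$ and $T_0$ such that for $T\ge T_0$ and $\tau,t,\eps\in(0,1]$,
\begin{gather}
N(\tau T)^{1/4}+\omega(\tau T)\le C\tau^\theta b(T)^{1/4},\label{eq:growth}\\
\E\big|\bar Q_T(t)-\bar Q[\phi_{t,\eps}(\cdot/T)]\big|^2\le C\eps^{2\theta}b(T).\label{eq:smooth}
\end{gather}
Moreover, the processes $b(T)^{-1/2}\bar Q_T$, for $T$ large, are tight in $C^\gamma[0,1]$ for every $\gamma<\rho/4$.
\end{Lem}

\begin{proof}
We claim that $N(s)\le C(s/T)^{4\theta}b(T)$ for $0<s\le T$. For $s\ge T_0$ this follows from \eqref{eq:gauge}. For $s<T_0$ we have $N(s)\le Cs^4\le C(s/T_0)^{4\theta}b(T_0)$, and we apply \eqref{eq:gauge} at $T_0$. Integration gives \eqref{eq:growth}.

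The Fourier transform of $\one_{[0,tT]}-\phi_{t,\eps}(\cdot/T)$ has modulus at most
\[
2|x|^{-1}\big(1-e^{-\eps^2T^2x^2}\big)\le2\min(\eps T,1/|x|).
\]
So Lemma \ref{Lem:upper}, \eqref{eq:diff} and \eqref{eq:growth} give \eqref{eq:smooth}. Together with \eqref{eq:shift}, they also give
\[
\E|\bar Q_T(t)-\bar Q_T(s)|^2\le C\,\omega(T)^2\,\omega(|t-s|T)^2\le C|t-s|^{2\theta}b(T).
\]
By (F2), the $q$-th moments of the normalized increments are at most $C_q|t-s|^{q\theta}$, for every $q\ge2$. Kolmogorov's continuity theorem then bounds the expected $C^{\gamma'}$ norms uniformly in $T$, for every $\gamma'<\theta$. The embedding $C^{\gamma'}\subset C^\gamma$ is compact for $\gamma<\gamma'$, which proves tightness.
\end{proof}

To identify limits, we look at $f$ and $g$ on the scale $1/T$ around each frequency $w$. Let $\mathcal M$ be the compact space of probability measures on the one-point compactification $\bar\R=\R\cup\{\infty\}$. Define $\mu_{T,w},\nu_{T,w},\mu_0\in\mathcal M$ by
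\[
\mu_{T,w}(dz)=\frac{f(w+z/T)}{(p_T*f)(w)}\,p_1(z)\,dz,\qquad
\nu_{T,w}(dz)=\frac{g(w+z/T)}{(p_T*|g|)(w)}\,p_1(z)\,dz,\qquad \mu_0(dz)=p_1(z)\,dz .
\]
Let $\Pi_T$ be the probability measure $h_T(w)^2dw/\|h_T\|_2^2$.

In Lemmas \ref{Lem:local} and \ref{Lem:BM} we allow $g$ to take both signs. In that case $h_T$, $N$ and $\Pi_T$ are built from $|g|$, and $\nu_{T,w}$ is a signed measure of total variation one. Also, $G(\phi)$ is the difference of the operators built from $g_+$ and $g_-$. The identities $\bar Q[\phi]=I(G(\phi))$ and \eqref{eq:cyc} remain true by multilinearity.

\begin{Lem}\label{Lem:local}
Let $\phi_1,\dots,\phi_m$ be real Schwartz functions. There is a continuous function $\Psi$ on $\bar\R^{2m}$ such that $\Lambda(\mu,\nu)=\int\Psi\,d\mu^{\otimes m}d\nu^{\otimes m}$ satisfies
\[
\tr\prod_{j=1}^mG(\phi_j(\cdot/T))=T\int_\R h_T(w)^m\,\Lambda(\mu_{T,w},\nu_{T,w})\,dw,\qquad
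\Lambda(\mu_0,\mu_0)=(2\pi)^{2m-1}\int_\R\prod_{j=1}^m\phi_j^2 .
\]
\end{Lem}

\begin{proof}
The Fourier transform of $\phi_j(\cdot/T)$ is $T\widehat\phi_j(T\,\cdot)$. Let $\eta$ be the standard normal density. Insert the factor $1=T\int\eta(T(y_1-w))\,dw$ in \eqref{eq:cyc}, and substitute $y_j=w+\zeta_j/T$ and $x_j=w+\xi_j/T$. This gives the first identity with
\[
\Psi(\zeta,\xi)=\eta(\zeta_1)\prod_{j=1}^m\frac{\widehat\phi_j(\zeta_j-\xi_j)\,\widehat\phi_j(\xi_j-\zeta_{j+1})}{p_1(\zeta_j)\,p_1(\xi_j)},\qquad\zeta_{m+1}=\zeta_1 .
\]
The numerator decreases rapidly on $\R^{2m}$, so $\Psi$ extends continuously by zero to $\bar\R^{2m}$. Finally, $\Lambda(\mu_0,\mu_0)$ is the value at $0$ of $\widehat\phi_1*\widehat\phi_1*\dots*\widehat\phi_m*\widehat\phi_m$, which gives the second identity.
\end{proof}

\begin{Lem}\label{Lem:BM}
Let $N(T)=O(b(T))$ and $\|h_T\|_\infty^2=o(b(T))$, where $b$ is a gauge of index $\rho$. Then every weak limit point of $b(T)^{-1/2}\bar Q_T$ is a centered Gaussian process. Suppose also that $b=16\pi^3N$ and that, for $m=2$ and all $\phi_1,\phi_2$ in Lemma \ref{Lem:local},
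\begin{equation}\label{eq:flat}
\int\Lambda(\mu_{T,w},\nu_{T,w})\,\Pi_T(dw)\to\Lambda(\mu_0,\mu_0).
\end{equation}
Then $b(T)^{-1/2}\bar Q_T\Rightarrow B$ in $C^\gamma[0,1]$ for every $\gamma<\rho/4$.
\end{Lem}

\begin{proof}
Put $U_T(t)=b(T)^{-1/2}\bar Q_T(t)$ and $U_{T,\eps}(t)=b(T)^{-1/2}\bar Q[\phi_{t,\eps}(\cdot/T)]$. Apply Lemma \ref{Lem:tight} to $g_+$ and $g_-$. It shows that $U_T$ is tight and has bounded variance. Together with (F2), it also shows that each joint cumulant of $U_T$ differs from the corresponding one of $U_{T,\eps}$ by $O(\eps^\theta)$, uniformly in large $T$.

Let $m\ge3$. By (F1) and Lemma \ref{Lem:local}, the $m$-th cumulant of a fixed linear combination of the $U_{T,\eps}(t_j)$ is bounded in absolute value by
\[
C_\eps\,b(T)^{-m/2}\,T\int h_T^m\le C_\eps\,\frac{N(T)}{b(T)}\left(\frac{\|h_T\|_\infty^2}{b(T)}\right)^{(m-2)/2}\to0 .
\]
Letting $T\to\infty$ and then $\eps\to0$, we see that the same cumulant for $U_T$ tends to $0$. By (F2), all limit points are centered Gaussian. Under the additional assumptions,
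\[
\Cov\big(U_{T,\eps}(s),U_{T,\eps}(t)\big)=\frac{2N(T)}{b(T)}\int\Lambda(\mu_{T,w},\nu_{T,w})\,\Pi_T(dw)\to\int\phi_{s,\eps}^2\,\phi_{t,\eps}^2 .
\]
The right side tends to $\min(s,t)$ as $\eps\to0$. So every limit point is a standard Brownian motion.
\end{proof}

The last lemma shows that \eqref{eq:S} forces $f$ and $g$ to be locally constant, in a weak sense, at most frequencies. Here again $g\ge0$.

\begin{Lem}\label{Lem:flat}
Assume \eqref{eq:S}. Then $N$ is a gauge of index $1$, and $\|h_T\|_\infty^2=o(N(T))$. Moreover, the law of $(\mu_{T,w},\nu_{T,w})$ under $\Pi_T(dw)$ converges weakly to the point mass at $(\mu_0,\mu_0)$.
\end{Lem}

\begin{proof}
By \eqref{eq:S} we have $N(2T)/N(T)\to2$, and by \eqref{eq:harnack} $N$ is a gauge. Iterating \eqref{eq:S} gives
\begin{equation}\label{eq:Sk}
\|h_{\lambda T}-h_T\|_2=o(\|h_T\|_2)\quad\text{for each }\lambda\in2^{\mathbb Z}.
\end{equation}
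By \eqref{eq:harnack}, $h_T(w)^2\le e^4T\int_w^{w+1/T}h_T^2$. In particular, $\|h_T\|_\infty^2\le e^4N(T)$. Using both facts, we get for $\lambda\in2^{\mathbb Z}$
\[
\|h_T\|_\infty^2\le2e^4\big(\|h_{\lambda T}\|_\infty^2+T\|h_{\lambda T}-h_T\|_2^2\big)\le\big(2e^8\lambda+o(1)\big)N(T).
\]
Since $\lambda$ can be arbitrarily small, $\|h_T\|_\infty^2=o(N(T))$.

For $\mu\in\mathcal M$, define
\[
P_\lambda\mu(z)=\int_{\bar\R}\frac{p_\lambda(z-\zeta)}{p_1(\zeta)}\,\mu(d\zeta),
\]
where the integrand has its limiting value $1/\lambda$ at $\zeta=\infty$. This quantity is positive and continuous in $\mu$ and in $z$, and $P_1\mu(0)=1$. A change of variables gives
\[
P_\lambda\mu_{T,w}(z)\,P_\lambda\nu_{T,w}(z)=h_{\lambda T}(w+z/T)/h_T(w).
\]
Hence, for each $z$,
\[
\int\big|P_\lambda\mu_{T,w}(z)P_\lambda\nu_{T,w}(z)-P_1\mu_{T,w}(z)P_1\nu_{T,w}(z)\big|^2\,\Pi_T(dw)=\frac{\|h_{\lambda T}-h_T\|_2^2}{\|h_T\|_2^2}.
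\]
We use \eqref{eq:Sk}, first for rational $z$ and then, by continuity, for all $z$. It follows that every limit law on the compact space $\mathcal M^2$ is concentrated on the pairs $(\mu,\nu)$ for which the function $H=P_\lambda\mu\cdot P_\lambda\nu$ does not depend on $\lambda\in2^{\mathbb Z}$.

Fix such a pair. We have $H(0)=1$, and \eqref{eq:harnack} gives $|\ln H(z)|\le2\lambda|z|$. Letting $\lambda\to0$, we obtain $H\equiv1$. Again by \eqref{eq:harnack},
\begin{equation}\label{eq:semi}
P_\lambda\mu=p_{2\lambda}*P_{2\lambda}\mu+\mu(\{\infty\})/(2\lambda),
\end{equation}
and the same holds for $\nu$. Since $P_{2\lambda}\nu=1/P_{2\lambda}\mu$, the Cauchy--Schwarz inequality yields
\[
1=P_\lambda\mu(0)\,P_\lambda\nu(0)\ge\int p_{2\lambda}\,P_{2\lambda}\mu\,dz\int\frac{p_{2\lambda}}{P_{2\lambda}\mu}\,dz\ge1 .
\]
Equality forces $\mu(\{\infty\})=0$ and forces $P_{2\lambda}\mu$ to be constant. By \eqref{eq:semi} the constant is the same for all $\lambda\in2^{\mathbb Z}$, so it equals $P_1\mu(0)=1$. As $\lambda\to\infty$, the measures $P_\lambda\mu(z)\,dz$ converge vaguely to $\mu(dz)/p_1(z)$. Thus $\mu=\mu_0$, and by symmetry $\nu=\mu_0$.
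\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{Thm:var}]
Recall that $V(t)=2\|A_t\|_{S_4}^4$. The upper bound in \eqref{eq:var} follows from Lemma \ref{Lem:upper}, since $\omega$ is increasing. The lower bound follows from Lemma \ref{Lem:lower} and \eqref{eq:shift}. If $N=O(b)$, then $V=O(b)$ by \eqref{eq:var} and \eqref{eq:growth}. If $V=O(b)$, then $\sup_{t\le T}V(t)=O(b(T))$ by \eqref{eq:gauge} and the local boundedness of $V$. Hence $N=O(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:CLT}]
The implications (v)$\Rightarrow$(iv)$\Rightarrow$(iii) are clear, and (iii)$\Rightarrow$(ii) follows from (F2). These hold for $g$ of any sign.

\emph{(i)$\Rightarrow$(v).} We allow $g$ to take both signs, with $h_T$ built from $|g|$. Suppose first that $\sigma=0$. Then $N(T)=o(T)$, and Lemma \ref{Lem:tight}, applied to $g_\pm$ with $b(T)=T$, gives tightness. By \eqref{eq:growth} and dominated convergence, $\omega(T)=o(T^{1/4})$. Theorem \ref{Thm:var}, applied to $g_\pm$, then shows that $\widetilde Q_T(t)\to0$ in mean square.

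Now let $\sigma>0$. Then $16\pi^3N(T)\sim\sigma^2T$ and \eqref{eq:S} holds. By Lemma \ref{Lem:flat}, applied to $(f,|g|)$, we have $\|h_T\|_\infty^2=o(N(T))$. At each Lebesgue point $w$ of $f$,
\[
\int p_T(y)\,|f(w+y)-f(w)|\,dy\to0,
\]
and the same is true for $g$ (see \cite[Chapter I, Section 1]{SW}). So for almost every $w$ with $f(w)g(w)\ne0$ we have $\mu_{T,w}\to\mu_0$ and $\nu_{T,w}\to\operatorname{sgn}(g(w))\mu_0$ in total variation. For $m=2$ the sign does not affect $\Lambda$, so $\Lambda(\mu_{T,w},\nu_{T,w})\to\Lambda(\mu_0,\mu_0)$ at these points. Since $\Lambda$ is bounded and $h_T^2\to f^2g^2$ in $L^1$, we obtain \eqref{eq:flat}. Lemma \ref{Lem:BM} gives (v).

\emph{The lower limit, and (ii)$\Rightarrow$(i).} Here $g\ge0$. We use Lemma \ref{Lem:trunc} with $J=\{x:f(x)\le M,\ g(x)\le M\}$. The functions $f'$ and $g'$ belong to $L^4$, so their Poisson integrals converge in $L^4$, and $h_T'\to fg\one_J$ in $L^2$. By what has already been proved,
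\[
V'(T)/T\to\sigma_M^2:=16\pi^3\int_Jf^2g^2 .
\]
Since $V\ge V'$ and $\sigma_M\uparrow\sigma$ as $M\to\infty$, we get $\liminf V(T)/T\ge\sigma^2$.

Assume (ii). Then $V(t)\le Ct$ for all $t>0$, because $V(t)\le Ct^4$ always holds. For each $\tau>0$,
\[
\big(V(\tau T)-V'(\tau T)\big)/T\to\tau(\sigma^2-\sigma_M^2).
\]
By \eqref{eq:tr2} and dominated convergence, $\limsup\|h_T-h_T'\|_2^2\le C(\sigma^2-\sigma_M^2)$ with an absolute constant $C$. Hence
\[
\limsup_{T\to\infty}\|h_T-fg\|_2\le C(\sigma^2-\sigma_M^2)^{1/2}.
\]
Letting $M\to\infty$ proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:slow}]
The functional $\Lambda$ is continuous on $\mathcal M^2$. So Lemma \ref{Lem:flat} gives \eqref{eq:flat}, as well as the other hypotheses of Lemma \ref{Lem:BM} with $b=16\pi^3N$ and $\rho=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:crit}]
Near $0$ we have $f^2g^2=L(x)/|x|$, where $L=L_1^2L_2^2$. For each $K>1$,
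\[
\ell(T)\ge\ell(T)-\ell(T/K)\sim2L(1/T)\ln K .
\]
Since $K$ is arbitrary, $L(1/T)=o(\ell(T))$, and therefore $\ell(T/K)\sim\ell(T)$. It thus suffices to prove that
\begin{equation}\label{eq:crit}
\big\|h_T-fg\one_{\{|x|>1/T\}}\big\|_2^2=o(\ell(T)),
\end{equation}
because this implies both \eqref{eq:S} and $N(T)\sim T\ell(T)$.

Note that $|\alpha|,|\beta|<1$, and fix $\vartheta\in(\max(|\alpha|,|\beta|),1)$. By Potter's bound and the boundedness of $f$ away from $0$, there is $\delta>0$ such that
\[
f(\varrho z)/f(\varrho)\le C(|z|^\vartheta+|z|^{-\vartheta})\qquad\text{for }0<\varrho\le\delta,\ z\ne0 .
\]
Take $\varrho=\max(|x|,1/T)\le\delta$ and write
\begin{equation}\label{eq:ratio}
\frac{(p_T*f)(x)}{f(\varrho)}=\int p_{T\varrho}(x/\varrho-z)\,\frac{f(\varrho z)}{f(\varrho)}\,dz .
\end{equation}
If $|x|\le1/T$, the kernel in \eqref{eq:ratio} is at most $Cp_1(z)$. If $|x|>1/T$, then $x/\varrho=\pm1$, and outside any fixed neighborhood of this point the kernel is at most $Cp_1(z)/(T|x|)$. The function $p_1(z)(|z|^\vartheta+|z|^{-\vartheta})$ is integrable. So \eqref{eq:ratio} is bounded, and by the locally uniform convergence of $f(\varrho z)/f(\varrho)$ it tends to $1$ as $x\to0$ and $T|x|\to\infty$. The same holds for $g$.

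Given $\eps>0$, we can therefore choose $K>1$ and $\delta'\le\delta$ such that $|h_T-fg|\le\eps fg$ for $K/T<|x|<\delta'$. This region contributes at most $\eps^2\ell(T)$ to the left side of \eqref{eq:crit}. The region $|x|\le K/T$ contributes at most
\[
CL(1/T)+C\big(\ell(T)-\ell(T/K)\big)=o(\ell(T)).
\]
On $\{|x|\ge\delta'\}$, the functions $p_T*f$ and $p_T*g$ are uniformly bounded and converge in $L^1$, hence in $L^4$. This region contributes $o(1)$, which is $o(\ell(T))$ because $\ell$ is nondecreasing and eventually positive. This proves \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:gauss}]
We have $\rho\le4$, since $V(T)\le CT^4$. By Theorem \ref{Thm:var}, $N=O(b)$, so Lemma \ref{Lem:tight} gives tightness. By \eqref{eq:harnack}, $N(s)\le(T/s)^3N(T)$ for $s\le T$. Splitting the integral $\omega(T)$ at $\eps T$ and using \eqref{eq:var} and \eqref{eq:growth}, we get
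\[
c\,b(T)^{1/4}\le\omega(T)\le C\eps^\theta b(T)^{1/4}+C_\eps N(T)^{1/4}.
\]
For $\eps$ small this shows that $N\asymp b\asymp V$. In particular, (i) is equivalent to $\|h_T\|_\infty^2=o(b(T))$.

The implication (i)$\Rightarrow$(iii) now follows from Lemma \ref{Lem:BM}, and (iii)$\Rightarrow$(ii) follows from tightness and (F2). Assume (ii). By (F2), the fourth cumulant of $Y_T(1)$ tends to $0$. By (F1), this cumulant is at least $48\|A_T\|^8/V(T)^2$. Hence $\|A_{\tau T}\|=o(b(T)^{1/4})$ for each $\tau>0$. By \eqref{eq:shift}, $\|A_{\tau T}\|\le C(1+\tau)b(T)^{1/4}$. The second inequality of Lemma \ref{Lem:lower} and dominated convergence give (i).
\end{proof}

\begin{proof}[Verification of Example \ref{Exa}]
The two singular terms have disjoint supports and belong to $L^2$, so $0<\int f^2g^2<\infty$. We bound $h_T$ on $x\ge0$, which is enough because $h_T$ is even. There,
\[
(p_T*f)(x)=(p_T*u)(x-1)+\psi_{1,T}(x),\qquad (p_T*g)(x)=(p_T*u)(1-x)+\psi_{2,T}(x),
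\]
where $\psi_{1,T}$ and $\psi_{2,T}$ are bounded in $L^2\cap L^\infty(0,\infty)$ uniformly in $T$. Let $v=p_1*x_+^{-1/4}$. Then $(p_T*u)(x)\le T^{1/4}v(Tx)$. For $x\ge0$ we have $v(x)\le C(1+x)^{-1/4}$ and $v(-x)\le C(1+x)^{-5/4}$. Therefore
\[
\int(p_T*u)(x)^2\,(p_T*u)(-x)^2\,dx\le\int v(x)^2v(-x)^2\,dx<\infty .
\]
Since also $\|p_T*u\|_2\le\|u\|_2$, the norm $\|h_T\|_2$ is bounded. So $V(T)=O(T)$ by Theorem \ref{Thm:var}, and $V(T)\asymp T$ by the lower limit in Theorem \ref{Thm:CLT}. But $h_T(1)\ge(p_T*u)(0)^2\ge c\sqrt T$. Thus condition (i) of Theorem \ref{Thm:gauss} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:NCLT}]
As before, (v)$\Rightarrow$(iv)$\Rightarrow$(iii)$\Rightarrow$(ii). Put
\[
f^T(x)=\frac{f(x/T)}{T^\alpha L_1(1/T)},\qquad g^T(x)=\frac{g(x/T)}{T^\beta L_2(1/T)},\qquad f^0(x)=|x|^{-\alpha},\qquad g^0(x)=|x|^{-\beta}.
\]
A superscript $T$ or $0$ indicates the pair from which an object is built. A second superscript $R$ means that both functions have been multiplied by $\one_{[-R,R]}$. We write $Z^T(t)=I((A_t^T)^*A_t^T)$, and define $Z^{T,R}$ and $Z^{0,R}$ in the same way.

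A single dilation makes $A_t^T$ unitarily equivalent to $d(T)^{-1/2}A_{tT}$ for all $t$. So, by (F1), $Z^T$ and $Z_T$ have the same finite-dimensional distributions. Moreover,
\[
h_s^T(x)=\frac{h_{sT}(x/T)}{d(T)},\qquad N^T(s)=\frac{N(sT)}{d(T)^2},\qquad V^T(t)=\frac{V(tT)}{d(T)^2},\qquad N^0(s)=\kappa s^{2(\alpha+\beta)} .
\]

\emph{Step 1: consequences of \eqref{eq:RV}.} We have $\int_0^xf^T\to\int_0^xf^0$ for every $x>0$, and likewise for $g$. Thus the corresponding measures converge weakly on each interval $[-R,R]$. The product of Fourier transforms in \eqref{eq:cyc} is bounded and continuous. By (F1), the finite-dimensional distributions of $Z^{T,R}$ therefore converge to those of $Z^{0,R}$, and $V^{T,R}(t)\to V^{0,R}(t)$. Also $h_s^{T,R}\to h_s^{0,R}$ pointwise. This convergence holds in $L^2$ too, because $h_s^{T,R}(x)\le C_{s,R}(1+x^2)^{-2}$.

By Potter's bound and the integrability of $f$, we have $\int_0^xf^T\le Cx^{1-\alpha+\eps}$ for all $x\ge1$ and large $T$. Integration by parts gives $\int_R^\infty f^T(y)y^{-2}dy\le CR^{-1-\alpha+\eps}$ for $R\ge1$, and the exponent is negative for small $\eps$. The same applies to $g$. Consequently $h_s^T\to h_s^0$ pointwise for each $s>0$.

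As $R\to\infty$ we have $h_s^{0,R}\uparrow h_s^0$, so this convergence holds in $L^2$. Apply Lemma \ref{Lem:upper} to the kernels $|A_t^{0,R}(x,y)|$, noting that $\omega^{0,R}(t)\le\omega^0(t)<\infty$. By monotone convergence, the function obtained from $H_t$ in \eqref{eq:Z} by taking absolute values inside the integral belongs to $L^2(\R^2)$. By dominated convergence, $Z^{0,R}(t)\to Z(t)$ in mean square. Finally, a change of variables in \eqref{eq:Z} gives $\E[Z(t)^2]=t^{2(\alpha+\beta)}\E[Z(1)^2]$.

\emph{Step 2: (i)$\Rightarrow$(v).} Lemma \ref{Lem:tight} applies with $b=d^2$ and $\rho=2(\alpha+\beta)$. It gives tightness, and also $N^T(s)\le Cs^{4\theta}$ for $s\le1$ and large $T$. By (i) and the regular variation of $d$, we have $\|h_s^T\|_2\to\|h_s^0\|_2$ for every $s>0$. Together with pointwise convergence, this yields $h_s^T\to h_s^0$ in $L^2$. Apply \eqref{eq:tr1} to $(f^T,g^T)$ with $J=[-R,R]$. By dominated convergence,
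\[
\limsup_{T\to\infty}\,\sup_{t\le1}\|A_t^T-A_t^{T,R}\|_{S_4}\le C\int_0^1\big(s\|h_s^0-h_s^{0,R}\|_2^2\big)^{1/4}\,\frac{ds}s .
\]
The right side tends to $0$ as $R\to\infty$. The norms $\|A_t^{T,R}\|_{S_4}\le\|A_t^T\|_{S_4}$ are bounded for $t\le1$ and large $T$. So \eqref{eq:diff} gives
\[
\lim_{R\to\infty}\limsup_{T\to\infty}\E|Z^T(t)-Z^{T,R}(t)|^2=0 .
\]
Combined with Step 1, this shows that the finite-dimensional distributions of $Z^T$ converge to those of $Z$. This proves (v).

\emph{Step 3: (ii)$\Rightarrow$(i).} By (ii) and the regular variation of $d$, we have $V^T(\tau)\to\E[Z(\tau)^2]$ for every $\tau>0$. By \eqref{eq:shift} and \eqref{eq:gauge}, $V^T(\tau)\le C(1+\tau)^4$ for large $T$. Apply \eqref{eq:tr2} at time $1$ to $(f^T,g^T)$ with $J=[-R,R]$. By dominated convergence,
\[
\limsup_{T\to\infty}\|h_1^T-h_1^{T,R}\|_2^{1/2}\le C\int_0^\infty e^{-2\tau}\big(\E[Z(\tau)^2]-V^{0,R}(\tau)\big)^{1/4}\,d\tau .
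\]
By Step 1 and dominated convergence, the right side tends to $0$ as $R\to\infty$. Since $h_1^{T,R}\to h_1^{0,R}$ and $h_1^{0,R}\to h_1^0$ in $L^2$, we conclude that $N(T)/d(T)^2=\|h_1^T\|_2^2\to\kappa$.
\end{proof}

\end{document}
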